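\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\JW}{{}^J W}
\newcommand{\pid}{\pi_\downarrow}
\newcommand{\piu}{\pi^\uparrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Parabolic Cambrian lattices are trim}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trim lattices, left modular lattices, weak order, Cambrian lattice, parabolic quotient, Burau representation}

\begin{abstract}
To a Coxeter group $W$, finite or infinite, a Coxeter element $c$, and a set $J$ of simple reflections, we attach a quotient of weak order on the minimal coset representatives of $W_J$. We prove that all of its intervals are trim. For $J=\emptyset$ it is the Cambrian semilattice.

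For finite $W$ it is the poset of parabolic aligned elements of M\"uhle and Williams. This proves their conjecture that these elements form a lattice, and a lattice quotient of weak order, for every $W$, $J$ and $c$. The conjecture, and trimness, had been established for $J=\emptyset$ and for the linear Coxeter elements of types $A$ and $B$. Our proofs do not use the classification of Coxeter groups.
\end{abstract}
\maketitle

\section{Introduction}

A finite distributive lattice has just as many join-irreducibles, and just as many meet-irreducibles, as there are steps in a maximal chain. The Tamari lattice is not graded, but its longest chains have the same property. Thomas [Th] introduced trim lattices as a common setting for these examples.

Recall that an element $x$ of a lattice is {\it left modular} if $(y\vee x)\wedge z=y\vee(x\wedge z)$ whenever $y<z$.

\begin{definition}
A finite lattice is {\it trim}, of length $N$, if some maximal chain $x_0\lessdot\dots\lessdot x_N$ consists of left modular elements, and the numbers of join-irreducibles and of meet-irreducibles both equal $N$.
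\end{definition}

Intervals of trim lattices are trim, and each has an order complex which is contractible or homotopic to a sphere [Th, Theorems 1 and 7]. The principal examples in [Th] are Reading's Cambrian lattices [Re1] of types $A$ and $B$ [Th, Theorems 8 and 9]. Ingalls and Thomas extended this result to all Weyl groups [IT, Theorem 4.17]. M\"uhle [Mu1] then proved that every interval in a Cambrian semilattice of any Coxeter group is trim.

M\"uhle and Williams [MW] proposed a larger family. For a finite Coxeter group $W$, a Coxeter element $c$, and a set $J$ of simple reflections, they defined the {\it aligned} elements of the parabolic quotient determined by $J$. When $J=\emptyset$, these make up the Cambrian lattice. They conjectured that the aligned elements always form a lattice, and a lattice quotient of weak order on the parabolic quotient [MW, Conjecture 35]. They proved this for the linear Coxeter element of type $A$, and M\"uhle [Mu2] showed that the resulting lattices are trim. Fang, M\"uhle and Novelli [FMN] proved both statements for the linear Coxeter element of type $B$. These proofs use pattern avoidance in permutations and signed permutations. To our knowledge, the conjecture has remained open in general, even in type $A$.

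In this paper we prove the conjecture, together with trimness, and we remove the assumption that $W$ is finite. For arbitrary $W$, $J$ and $c$, we construct a meet-semilattice $C(W,J,c)$ whose lower intervals are lattice quotients of intervals in weak order (Theorem 1). Our main result is that all of its intervals are trim (Theorem 2). Below the minimal coset representative of any $c$-sortable element, it consists exactly of the aligned elements, and it is the largest quotient in which the $c$-sorting word gives a left modular chain (Theorem 3). For $J=\emptyset$ it is the Cambrian semilattice (Theorem 4), and for finite $W$ it is the poset of M\"uhle and Williams (Theorem 5). Thus Theorem 2 contains each of the results on trimness of Cambrian and parabolic Tamari lattices listed above.

The method is to grade the roots. Using the Burau representation, we lift the root of each cover relation to a nonnegative combination of positions in the word $\cdots ccc\cdots$. We keep the cover relation if the positions whose letters are outside $J$ fit into one copy of $c$, and we contract it otherwise. Nonnegativity shows that this is a lattice congruence. Trimness comes from the sign of an invariant bilinear form.

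\section{Weak Order}

We refer to [BB] for the standard facts recalled here. Let $(W,S)$ be a Coxeter system of finite rank $n$, with identity $e$ and length function $\ell$. For $s\ne t$, let $m_{st}$ be the order of $st$, and set $b_{st}=2\cos(\pi/m_{st})$, which is $2$ if $m_{st}=\infty$. The group acts on the span of the simple roots by $s\alpha_s=-\alpha_s$ and $s\alpha_t=\alpha_t+b_{st}\alpha_s$. We write $\Phi^+$ for the positive roots. The roots $\Phi_J$ of the parabolic subgroup $W_J$ are the roots in the span of $\{\alpha_s\mid s\in J\}$. The {\it height} of a root is the sum of its coefficients. When $m=m_{st}$ is understood, we put $[k]=\sin(k\pi/m)/\sin(\pi/m)$, or $[k]=k$ if $m=\infty$. Then $[k+1]=b_{st}[k]-[k-1]$, and $[k]\geq 1$ for $1\leq k<m$.

{\it Weak order} is the order on $W$ given by inclusion of the inversion sets
$$I(x)=\{\alpha\in\Phi^+\mid x^{-1}\alpha\notin\Phi^+\}.$$
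We call a cover relation $x\lessdot xs$ an {\it edge}, and also denote it by $(x,s)$. It is a {\it lower edge} of $xs$. Its {\it root} is $x\alpha_s$, the unique element of $I(xs)\setminus I(x)$. Each interval $[e,w]$ is a finite lattice, and it is semidistributive [RS, Section 8]: $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and dually.

If $m=m_{st}$ is finite, a coset $zW_{\{s,t\}}$ is an interval, which we call a {\it polygon}. It is the union of two chains of length $m$, its {\it sides}. It has two {\it bottom edges}, two {\it top edges}, and $2m-4$ {\it middle edges}. Any two lower edges of an element are the top edges of a polygon. Any two edges of $[e,w]$ going up from the same element are the bottom edges of a polygon contained in $[e,w]$.

If the roots read up one side of a polygon are $\beta_1,\dots,\beta_m$, then those on the other side are $\beta_m,\dots,\beta_1$. Two edges of the polygon with the same root are {\it opposite}. The set $R=\{\beta_1,\dots,\beta_m\}$ consists of all the positive roots in a plane, and
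\begin{equation}\label{eq:beta}
\beta_{k+1}=[k+1]\beta_1+[k]\beta_m .
\end{equation}
An inversion set is cut out of $\Phi^+$ by a linear inequality, so it meets $R$ in an initial or a final segment.

Fix $w\in W$. We define {\it equivalence} of edges of $[e,w]$ to be the equivalence relation generated by identifying a bottom edge of a polygon in $[e,w]$ with the opposite top edge. (This is a combinatorial form of Reading's shards; see [Re4].) Equivalent edges have the same root.

For an edge $\ep=(y\lessdot z)$ of $[e,w]$, semidistributivity gives a least element $j(\ep)$ among those $v$ with $v\vee y=z$, that is, with $v\leq z$ and $v\not\leq y$. Dually, there is a greatest $\kappa(\ep)$ among those $v\leq w$ with $v\wedge z=y$. If $j$ is join-irreducible and covers $j_*$, then $j(j_*\lessdot j)=j$, and dually for $\kappa$.

\begin{lemma}\label{lem:labels}
Edges $\ep$ and $\ep'$ are equivalent if and only if $j(\ep)=j(\ep')$. In that case $\kappa(\ep)=\kappa(\ep')$, and any lattice congruence of $[e,w]$ contracts both edges or neither.
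\end{lemma}

\begin{proof}
Let $\ep=(y\lessdot z)$ be a bottom edge of a polygon and $\ep'=(y'\lessdot z')$ the opposite edge. Then $y'\wedge z=y$ and $y'\vee z=z'$, which gives the statement about congruences. Since $j(\ep)$ is below $z'$ but not $y'$, we have $j(\ep')\leq j(\ep)\leq z$. Since $j(\ep')\not\leq y$, equality follows. The argument for $\kappa$ is dual.

For the converse, if the upper end of an edge is not join-irreducible, then the edge is a top edge of a polygon, and so is equivalent to an edge of lower rank. Repeating this, we see that each $\ep$ is equivalent to $j(\ep)_*\lessdot j(\ep)$.
\end{proof}

Now fix also a maximal chain $e=x_0\lessdot\dots\lessdot x_N=w$, with edges $\ep_k=(x_{k-1}\lessdot x_k)$. It orders $I(w)$ linearly; write $\prec$ for this order. Since each $I(x_k)$ meets the roots of a polygon in an initial or final segment, each polygon in $[e,w]$ has one side along which the roots increase for $\prec$. We call it the {\it preferred} side.

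\begin{definition}
An edge $y\lessdot z$ of $[e,w]$ with root $\gamma$ is {\it aligned} if $\alpha\in I(y)$ whenever $\alpha\prec\gamma\prec\beta$ in $I(w)$ and $\gamma=a\alpha+b\beta$ with $a,b>0$. An element of $[e,w]$ is {\it aligned} if all its lower edges are.
\end{definition}

\begin{lemma}\label{lem:aligned}
For an edge $\ep$ of $[e,w]$, the following are equivalent:

{\rm (i)} $\ep$ is equivalent to some $\ep_k$;

{\rm (ii)} $\ep$ is aligned;

{\rm (iii)} whenever an edge equivalent to $\ep$ is a middle edge of a polygon in $[e,w]$, it lies on the preferred side.
\end{lemma}

\begin{proof}
We first check that being aligned is invariant under equivalence. Consider opposite bottom and top edges, with root $\gamma$, in a polygon with roots $R$. The inversion sets of their lower ends agree outside $R$. Suppose $\alpha\prec\gamma\prec\beta$ and $\gamma=a\alpha+b\beta$ with $a,b>0$. If $\alpha$ were in $R$, then $\beta$ would be too, which is impossible since $\gamma$ spans an extreme ray of the cone on $R$. So $\alpha$ lies in both inversion sets or in neither.

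The $\ep_k$ are clearly aligned, so (i) implies (ii). If the roots of a polygon are $\beta_1\prec\dots\prec\beta_m$, then $\beta_1$ is not an inversion of the lower end of any middle edge on the non-preferred side. Such an edge is not aligned, by \eqref{eq:beta}. So (ii) implies (iii).

Assume (iii). Let $\ep=(x,s)$ have root $\gamma$, and let $(x',s')$ be the edge of the chain with root $\gamma$. We prove (i) by induction on the length of $g=x^{-1}x'$. If $g=e$, the two edges coincide. Otherwise, let $t$ be a left descent of $g$. Since $g\alpha_{s'}=\alpha_s$, we have $I(gs')=I(g)\sqcup\{\alpha_s\}$. Thus $t\ne s$, and $I(gs')$ contains $\alpha_s$ and $\alpha_t$, hence every positive root of $\Phi_{\{s,t\}}$. So $m=m_{st}$ is finite, and $v\leq gs'$ for all $v\in W_{\{s,t\}}$.

The polygon $P=xW_{\{s,t\}}$ is contained in $[e,w]$. Indeed, if $v\in W_{\{s,t\}}$ and $\beta\in I(xv)\setminus I(x)$, then $x^{-1}\beta\in I(v)\subseteq I(gs')$, so $\beta\in I(x's')\subseteq I(w)$.

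Let $u=tst\cdots$, with $m-1$ letters. Its inversions are the positive roots of $\Phi_{\{s,t\}}$ other than $\alpha_s$. So $u\leq g$, and $u^{-1}g$ has no inversion in $\Phi_{\{s,t\}}$. Put $x''=xu$. Since $x'=x''(u^{-1}g)$, the elements $x'$ and $x''$ have the same inversions among the roots of $P$. Also $u\alpha_{s''}=\alpha_s$ for some $s''\in\{s,t\}$, so $\ep''=(x'',s'')$ is the edge of $P$ opposite to $\ep$.

Let $\beta_1$ be the first root of $P$ for $\prec$. If $\ep$ were a middle edge of $P$, then by (iii), $\ep''$ would be a middle edge on the non-preferred side. Then $\beta_1\notin I(x'')$, whereas $\beta_1\prec\gamma$ gives $\beta_1\in I(x')$, a contradiction. So $\ep$ is a top or bottom edge, and it is equivalent to $\ep''$. As $\ell(u^{-1}g)<\ell(g)$, the induction hypothesis applies to $\ep''$.
\end{proof}

\begin{remark}
The definition of aligned elements is that of [MW, Definition 43]; see also [FMN, Section 3]. Those papers use left weak order and read words from the right, and we have applied $x\mapsto x^{-1}$. We allow real $a$ and $b$, as one must in order to recover the non-crystallographic Cambrian lattices. For a crystallographic root system, restricting to integers changes nothing: the proof that (ii) implies (iii) uses only the expansion of a root in the simple roots of a rank two subsystem.
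\end{remark}

The next proposition is our test for trimness. It is a variant of the fact that, for semidistributive lattices, extremality and left modularity are equivalent ([TW, Theorem 1.4] and [Mu3]).

\begin{proposition}\label{prop:test}
Let $\Psi$ be a lattice congruence of $[e,w]$. The images of $x_0,\dots,x_N$ are all left modular in $[e,w]/\Psi$ if and only if every edge not contracted by $\Psi$ is aligned. In that case the quotient is trim, and its length is the number of uncontracted $\ep_k$.
\end{proposition}

\begin{proof}
Write $\bar x$ for the image of $x$. Suppose that all uncontracted edges are aligned, but that $\bar x_i$ is not left modular. Then for some $p<p'$ in the quotient, $y=p\vee(\bar x_i\wedge p')$ is strictly below $z=(p\vee\bar x_i)\wedge p'$. These elements satisfy $\bar x_i\wedge y=\bar x_i\wedge z$ and $\bar x_i\vee y=\bar x_i\vee z$. Choose comparable representatives for them, and an uncontracted edge $\ep=(u\lessdot v)$ between the representatives. Then
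$$\bar x_i\wedge\bar v\leq\bar u\qquad\text{and}\qquad \bar v\leq\bar x_i\vee\bar u.$$
By Lemma \ref{lem:aligned}, $\ep$ is equivalent to some $\ep_k$. If $k\leq i$, then $j(\ep)\leq x_i\wedge v$, so $v=u\vee j(\ep)$ has image $\bar u$. If $k>i$, then $\kappa(\ep)\geq x_i\vee u$, so $u=v\wedge\kappa(\ep)$ has image $\bar v$. Both contradict the choice of $\ep$.

Thus the $\bar x_i$ form a left modular maximal chain, whose length $N'$ is the number of uncontracted $\ep_k$. The least element $j$ of a join-irreducible class is join-irreducible in $[e,w]$, and $j_*\lessdot j$ is uncontracted. Hence $j=j(\ep_k)$ for an uncontracted $\ep_k$. So the quotient has at most $N'$ join-irreducibles, and a chain of length $N'$ requires at least that many. Meet-irreducibles are counted in the same way using $\kappa$. The quotient is therefore trim.

Conversely, suppose that the $\bar x_i$ are left modular, and consider an uncontracted edge. Up to equivalence it is $j_*\lessdot j$, with $j$ join-irreducible. Let its root be $\gamma$, and let $\ep_k$ have the same root. Then $j\leq j_*\vee x_k$, so left modularity gives $\bar j=\bar j_*\vee(\bar x_k\wedge\bar j)$. Hence $x_k\wedge j\not\leq j_*$, which means that $j\leq x_k$. Since $j\not\leq x_{k-1}$, we get $j(\ep_k)\leq j$. But $\gamma$ is an inversion of $j(\ep_k)$ and not of $j_*$, so $j(\ep_k)=j$. Lemmas \ref{lem:labels} and \ref{lem:aligned} show that the edge is aligned.
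\end{proof}

\section{Graded Roots}

Fix a Coxeter element $c=s_1\cdots s_n$. We call the integers {\it positions}, and give position $p$ the {\it letter} $\sigma(p)=s_i$, where $p\equiv i\pmod n$. Let $M$ be the real vector space with a basis vector $f_p$ for each position $p$. Define operators on $M$ by $qf_p=f_{p+n}$ and
$$T_sf_p=\begin{cases}-f_{p-n}&\text{if }\sigma(p)=s,\\
f_p+b_{s\sigma(p)}f_{p'}&\text{otherwise,}\end{cases}$$
where $p'$ is the last position before $p$ with letter $s$. The operator $T_s$ commutes with $q$, and changes only coefficients at positions with letter $s$. The {\it specialization} $f_p\mapsto\alpha_{\sigma(p)}$ turns $T_s$ into $s$.

This is the generalized Burau representation (see, for instance, [BQ]), in a basis adapted to $c$. Our use of it is guided by the labelling of weak order by modules over the preprojective algebra [DIRRT], with the vectors below playing the role of graded dimension vectors. We will, however, prove everything we need directly.

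Let $s\ne t$, and list the positions with letter $s$ or $t$ as $\dots<r_0<r_1<\cdots$, starting the numbering anywhere. For $k\geq 0$,
\begin{equation}\label{eq:ranktwo}
T_{\sigma(r_0)}T_{\sigma(r_1)}\cdots T_{\sigma(r_{k-1})}f_{r_k}=[k+1]f_{r_0}+[k]f_{r_1}.
\end{equation}
This follows by induction, since $T_{\sigma(r_0)}$ sends $[k]f_{r_1}+[k-1]f_{r_2}$ to the right-hand side.

\begin{lemma}
The $T_s$ satisfy the braid relations of $W$.
\end{lemma}

\begin{proof}
Let $s=s_i$ and $t=s_j$, with $i<j$ and $m=m_{st}$ finite. By \eqref{eq:ranktwo} for $k=m$ and $k=m-1$, the product $T_{\sigma(r_0)}\cdots T_{\sigma(r_{m-1})}$ sends $f_{r_m}$ to $-f_{r_0}$ and $f_{r_{m+1}}$ to $-f_{r_1}$. As it commutes with $q$, it sends $f_{r_{k+m}}$ to $-f_{r_k}$ for every $k$. This description is symmetric in $s$ and $t$, so the two alternating products of length $m$ agree on $f_i$ and $f_j$.

Regard $M$ as a free $\R[q^{\pm1}]$-module on $f_1,\dots,f_n$, and extend scalars to $\R(q)$. Then $T_sv=v-\phi(v)f_i$ and $T_tv=v-\psi(v)f_j$ for linear forms $\phi$ and $\psi$, and
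$$\phi(f_i)\psi(f_j)-\phi(f_j)\psi(f_i)=(1+q^{-1})^2-b_{st}^2q^{-1}\ne0.$$
So $\ker\phi\cap\ker\psi$ is a complement to the span of $f_i$ and $f_j$. Both products are the identity on it.
\end{proof}

We may therefore define $T_x$ as the product of the $T_s$ along any reduced word for $x$. A {\it lift} of an edge $(x,s)$ is a vector $T_xf_p$ with $\sigma(p)=s$. The lifts of an edge differ by powers of $q$, and each specializes to its root. For $0\ne v\in M$, let $\min v$ be the least position in the support of $v$.

\begin{lemma}\label{lem:positive}
If $v$ is a lift of an edge $(x,s)$, then $v$ has nonnegative coefficients, and the letter of $\min v$ is a left descent of $xs$.
\end{lemma}

\begin{proof}
For the first statement we follow the usual proof for roots, by induction on $\ell(x)$. The case $x=e$ is clear. Otherwise, choose a right descent $t$ of $x$, and write $x=zu$ with $z$ minimal in $xW_{\{s,t\}}$. Then $u$ is an alternating word ending in $t$, with $1\leq\ell(u)<m_{st}$. By \eqref{eq:ranktwo}, $v=T_zT_uf_p$ is a nonnegative combination of lifts of the edges $(z,s)$ and $(z,t)$, to which the induction hypothesis applies.

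Let $l=\min v$ and $r=\sigma(l)$. The coefficient of $f_{l-n}$ in $T_rv$ is minus the coefficient of $f_l$ in $v$, so it is negative. If $r$ were not a left descent of $xs$, then $T_rv$ would be a lift of the edge $(rx,s)$, contradicting the first statement.
\end{proof}

Define a bilinear form on $M$ by
$$E(f_p,f_{p'})=\begin{cases}1&\text{if $p'=p$ or $p'=p+n$,}\\
-b_{\sigma(p)\sigma(p')}&\text{if }p<p'<p+n,\\
0&\text{otherwise.}\end{cases}$$
The next lemma is a version of the unitarity of the Burau representation, which goes back to Squier [Sq].

\begin{lemma}\label{lem:form}
$E(T_su,T_sv)=E(u,v)$ for all $u,v\in M$ and $s\in S$.
\end{lemma}

\begin{proof}
Put $u_p=E(f_p,u)$ and $v_p=E(f_p,v)$. From the definitions, $E(u,f_p)=u_{p-n}$ and $T_sv=v-\sum v_pf_p$, where all sums run over the positions with letter $s$. Hence
$$E(T_su,T_sv)-E(u,v)=-\sum u_pv_p-\sum u_{p-n}v_p+\sum u_p(v_p+v_{p+n})=0.\qedhere$$
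\end{proof}

The {\it $c$-sorting word} $a_1\cdots a_N$ of $w$ is the leftmost reduced word for $w$ in $ccc\cdots$ [Re2]. Explicitly, put $p_0=0$ and $x_0=e$. As long as $x_{k-1}\ne w$, let $p_k$ be the first position after $p_{k-1}$ whose letter $a_k$ is a left descent of $x_{k-1}^{-1}w$, and put $x_k=x_{k-1}a_k$. We call $x_0\lessdot\dots\lessdot x_N$ the {\it sorting chain} of $w$. Its edge $\ep_k$ has a distinguished lift
$$\lambda_k=T_{a_1}\cdots T_{a_{k-1}}f_{p_k}.$$

\begin{lemma}\label{lem:sorting}
For any $w\in W$:

{\rm (i)} $1\leq\min\lambda_k\leq n$ for all $k$;

{\rm (ii)} $E(\lambda_k,\lambda_i)\geq0$ whenever $k>i$.
\end{lemma}

\begin{proof}
Fix $k$. For $1\leq i\leq k$, let $\mu_i=T_{a_i}\cdots T_{a_{k-1}}f_{p_k}$ and $l_i=\min\mu_i$. By Lemma \ref{lem:positive}, $\sigma(l_i)$ is a left descent of $a_i\cdots a_k$, and so of $x_{i-1}^{-1}w$. We show by downward induction on $i$ that
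$$p_i\leq l_i\leq p_{i-1}+n.$$
For $i=k$ this follows from the choice of $p_k$. Suppose it holds for $i+1$. Then $\mu_{i+1}$ is supported after $p_i$, a position with letter $a_i$, so $\mu_i=T_{a_i}\mu_{i+1}$ has $l_i\geq p_i$. Since $a_i\cdots a_k$ is reduced, $\sigma(l_{i+1})\ne a_i$. Thus $l_{i+1}\ne p_i+n$, and $T_{a_i}$ does not change the coefficient at $l_{i+1}$. It follows that $l_i\leq l_{i+1}<p_i+n$. Now $l_i-n$ is a position before $p_i$ whose letter is a left descent of $x_{i-1}^{-1}w$. By the choice of $p_i$, we have $l_i-n\leq p_{i-1}$, completing the induction.

Taking $i=1$ gives (i). By Lemma \ref{lem:form}, $E(\lambda_k,\lambda_i)=E(\mu_i,f_{p_i})$. Since $l_i\geq p_i$, this is the coefficient of $f_{p_i}$ in $\mu_i$, which is nonnegative.
\end{proof}

\section{Parabolic Cambrian Semilattices}

Fix $J\subseteq S$. The {\it parabolic quotient} $\JW$ is the set of minimal representatives of the cosets $W_Jx$. It consists of the elements with no left descent in $J$, or equivalently with no inversion in $\Phi_J$. In particular, it is an order ideal in weak order.

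\begin{definition}
A vector of $M$ is {\it normal} if every position in its support whose letter is not in $J$ lies in $\{1,\dots,n\}$. An edge of $\JW$ is {\it pure} if it has a normal lift. The {\it parabolic Cambrian semilattice} $C(W,J,c)$ is the set of elements of $\JW$ all of whose lower edges are pure, under weak order.
\end{definition}

The root of an edge of $\JW$ is not in $\Phi_J$, so each lift involves a letter outside $J$. A pure edge therefore has exactly one normal lift.

\begin{example}
Take $W$ of type $A_3$, with $c=s_1s_2s_3$ and $J=\{s_2\}$, so that $\JW$ has twelve elements. Three edges have root $\alpha_{s_1}+\alpha_{s_2}+\alpha_{s_3}$, namely $(s_1s_2,s_3)$, $(s_1s_3,s_2)$ and $(s_3s_2,s_1)$. They have lifts
$$f_1+f_2+f_3,\qquad f_3+f_4+f_5,\qquad f_3+f_5+f_7.$$
Only the first of them is pure. A lift of any other edge has just one term with letter outside $J$, so all other edges are pure. Thus $C(W,J,c)$ has ten elements. It is the lattice pictured in [MW, Section 3].
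\end{example}

\begin{lemma}\label{lem:polygon}
Consider a polygon in $\JW$.

{\rm (i)} Opposite top and bottom edges have the same lifts. In particular, both are pure or neither is.

{\rm (ii)} If a middle edge is pure, then both bottom edges are pure. If $\lambda$ is the normal lift of the bottom edge on the same side as this middle edge, and $\lambda'$ is that of the other, then $E(\lambda,\lambda')<0$.
\end{lemma}

\begin{proof}
Let the bottom edges be $(z,s)$ and $(z,t)$, and let $m=m_{st}$. By \eqref{eq:ranktwo}, the lifts of the $(k+1)$st edge on the side starting with $(z,s)$ are
$$[k+1]\,T_zf_{r_0}+[k]\,T_zf_{r_1},$$
where $r_0$ is any position with letter $s$, and $r_1$ is the next position with letter $t$. For $k=m-1$ this is $T_zf_{r_1}$, proving (i).

For $1\leq k\leq m-2$, both coefficients are positive, and there is no cancellation, by Lemma \ref{lem:positive}. So if the sum is normal, then so are $\lambda=T_zf_{r_0}$ and $\lambda'=T_zf_{r_1}$. Finally $E(\lambda,\lambda')=E(f_{r_0},f_{r_1})=-b_{st}$, which is negative since $m\geq3$.
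\end{proof}

For $w\in\JW$, let $\Theta_w$ be the equivalence relation on $[e,w]$ generated by identifying the two ends of each impure edge.

\begin{theorem}\label{thm:congruence}
The relation $\Theta_w$ is a lattice congruence, and it contracts no pure edge. The least elements of its classes are the elements of $C(W,J,c)\cap[e,w]$, and they form a poset isomorphic to $[e,w]/\Theta_w$. The poset $C(W,J,c)$ is a meet-semilattice.
\end{theorem}

\begin{remark}
Given Lemma \ref{lem:polygon}, this is an instance of Reading's description of the congruences of a polygonal lattice [Re4, Section 9-6]. We include a direct proof.
\end{remark}

\begin{proof}
We use only the following self-dual consequence of Lemma \ref{lem:polygon}: if a top or bottom edge of a polygon is impure, then so are the opposite edge and all the middle edges.

If an element has two impure lower edges, then every edge of the polygon they determine is impure. So descending along impure edges is a terminating, locally confluent process. By Newman's lemma, each class has a unique element without impure lower edges, and it is reached by descending from any $x$ in the class. We denote it by $\pid(x)$. It is the least element of the class, and it does not depend on $w$. Dually, the class has a greatest element $\piu(x)$.

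We claim that $\pid(x)<\pid(y)$ if $x\lessdot y$ is pure, and argue by induction on $\ell(y)$. This is clear if $\pid(y)=y$. Otherwise $y$ has an impure lower edge, which together with $x\lessdot y$ determines a polygon. The pure edges of this polygon are exactly $x\lessdot y$ and the opposite bottom edge $z\lessdot z'$. Hence $\pid(x)=\pid(z)$ and $\pid(y)=\pid(z')$. As $\ell(z')<\ell(y)$, the claim follows.

So no pure edge is contracted, and $\pid$ is order-preserving. Dually, $\piu$ is order-preserving. It follows that the class of $x$ is the whole interval $[\pid(x),\piu(x)]$. An equivalence relation on a finite lattice whose classes are intervals, and whose two projections preserve order, is a congruence, and the quotient is isomorphic to the poset of least elements [Re1, Section 3]. Lastly, $\pid(x)$ is the greatest element of $C(W,J,c)$ below $x$, so $\pid(x\wedge y)$ is the meet of $x$ and $y$ in $C(W,J,c)$.
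\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:trim}
For every $w\in\JW$, the lattice $[e,w]/\Theta_w$ is trim, and the image of the sorting chain of $w$ is a left modular maximal chain in it. Every interval of $C(W,J,c)$ is trim.
\end{theorem}

\begin{proof}
We use the results of Section 2 for the sorting chain of $w$. By Proposition \ref{prop:test} and Theorem \ref{thm:congruence}, the first statement will follow if every pure edge of $[e,w]$ is aligned.

Observe first that if $\ep_k$ is pure, then its normal lift is $\lambda_k$. Indeed, the letter of $\min\lambda_k$ is a left descent of $x_k$ by Lemma \ref{lem:positive}, so it is not in $J$. By Lemma \ref{lem:sorting}(i), this position lies in $\{1,\dots,n\}$. So $q^d\lambda_k$ cannot be normal for $d\ne0$.

Let $\ep$ be a pure edge of $[e,w]$, with root $\gamma$. Since $I(w)$ is finite, we may assume inductively that all pure edges whose roots have smaller height are aligned. We check condition (iii) of Lemma \ref{lem:aligned}. Suppose that $\ep'$ is equivalent to $\ep$ and is a middle edge of a polygon in $[e,w]$. By Lemma \ref{lem:polygon}, $\ep'$ is pure, and so are the two bottom edges. By \eqref{eq:beta}, their roots have smaller height than $\gamma$. So they are aligned, and hence equivalent to two distinct edges of the sorting chain. Say that the bottom edge on the side of $\ep'$ is equivalent to $\ep_i$, and the other to $\ep_k$.

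Equivalent edges have the same lifts, so the normal lifts of the bottom edges are $\lambda_i$ and $\lambda_k$. Lemma \ref{lem:polygon}(ii) gives $E(\lambda_i,\lambda_k)<0$, and Lemma \ref{lem:sorting}(ii) then forces $i<k$. This says that $\ep'$ is on the preferred side. Thus $\ep$ is aligned, as required.

An interval of $C(W,J,c)$ with top $w$ is isomorphic to an interval of $[e,w]/\Theta_w$, and so is trim by [Th, Theorem 1].
\end{proof}

\section{Aligned Elements and Cambrian Lattices}

It remains to identify $C(W,J,c)$ with the posets discussed in the introduction. An element is {\it $c$-sortable} if the set $P=\{p_1,\dots,p_N\}$ of positions of its sorting word contains $p-n$ whenever it contains some $p>n$ [Re2]. The {\it Cambrian semilattice} is the set of $c$-sortable elements under weak order [RS].

Let $M_p$ be the span of $f_p,\dots,f_{p+n-1}$. From the definition of $T_s$,
\begin{equation}\label{eq:window}
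T_{\sigma(p)}M_{p+1}=M_p .
\end{equation}

\begin{lemma}\label{lem:sortable}
Every edge in the sorting chain of a $c$-sortable element has a lift in $M_1$.
\end{lemma}

\begin{proof}
Fix $k$. For $1\leq p\leq p_k$, let $\nu_p=T_{a_i}\cdots T_{a_{k-1}}f_{p_k}$, where $i$ is least with $p_i\geq p$. We show by downward induction that $\nu_p\in M_p$. This is clear for $p=p_k$. Suppose $\nu_{p+1}\in M_{p+1}$. If $p\in P$, apply \eqref{eq:window}. If $p\notin P$, then by sortability no later position of $P$ has letter $\sigma(p)$. So $\nu_p=\nu_{p+1}$ does not involve $f_{p+n}$, and lies in $M_p$. Thus $\lambda_k=\nu_1\in M_1$.
\end{proof}

\begin{theorem}\label{thm:aligned}
Let $v$ be $c$-sortable, and let $w$ be the minimal element of $W_Jv$. Then, with respect to the sorting chain of $w$:

{\rm (i)} the aligned elements of $[e,w]$ are those of $C(W,J,c)\cap[e,w]$;

{\rm (ii)} they form a trim lattice of length $\ell(w)$, isomorphic to $[e,w]/\Theta_w$;

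{\rm (iii)} $\Theta_w$ is the finest congruence of $[e,w]$ modulo which all elements of the sorting chain are left modular.
\end{theorem}

\begin{proof}
We first find a maximal chain of $[e,w]$ with only pure edges. Each $y\in W$ factors uniquely as $y=ux$ with $u\in W_J$ and $x\in\JW$, and then $\ell(y)=\ell(u)+\ell(x)$. Let $(y,s)$ be an edge of the sorting chain of $v$. By Deodhar's lemma [GP, Lemma 2.1.2], either $xs=rx$ for some $r\in J$, or $xs\in\JW$. In the first case, $y$ and $ys$ have the same factor in $\JW$. In the second case, the factor of $ys$ is $xs$, and comparing lengths shows that $(x,s)$ is an edge. So these factors trace out a maximal chain of $[e,w]$.

In the second case, Lemma \ref{lem:sortable} gives a lift $T_yf_p=T_uT_xf_p$ of $(y,s)$ in $M_1$. The operator $T_u$ does not change coefficients at positions with letters outside $J$, so $T_xf_p$ is normal. Thus all the edges of our chain are pure.

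In particular, every $\gamma\in I(w)$ is the root of a pure edge of $[e,w]$. By the proof of Theorem \ref{thm:trim}, that edge is aligned, so it is equivalent to the edge with root $\gamma$ in the sorting chain of $w$. Hence every edge of this sorting chain is pure, and by Lemma \ref{lem:aligned}, so is every aligned edge. The pure edges of $[e,w]$ are therefore exactly the aligned edges. This gives (i), and (ii) and (iii) follow from Theorem \ref{thm:congruence} and Proposition \ref{prop:test}.
\end{proof}

\begin{theorem}\label{thm:cambrian}
$C(W,\emptyset,c)$ is the Cambrian semilattice.
\end{theorem}

\begin{proof}
Here an edge is pure when it has a lift in $M_1$. Any $w$ is aligned with respect to its own sorting chain. So if $w$ is $c$-sortable, Theorem \ref{thm:aligned} shows that $w\in C(W,\emptyset,c)$.

For the converse, let $e\ne w\in C(W,\emptyset,c)$ and $s=s_1$. We use induction on rank and length. Suppose that $s\leq w$. If $(x,t)$ is a lower edge of $sw$, then $(sx,t)$ is a lower edge of $w$, and $T_{sx}=T_sT_x$. Since $T_s$ is injective, \eqref{eq:window} shows that $(x,t)$ has a lift in $M_2$. Renumbering the positions, we get $sw\in C(W,\emptyset,s_2\cdots s_ns_1)$. By induction $sw$ is sortable for $s_2\cdots s_ns_1$, and so $w$ is $c$-sortable.

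Suppose instead that $s\not\leq w$, and let $K=S\setminus\{s\}$. By Lemma \ref{lem:positive}, the normal lift of a lower edge of $w$ cannot involve $f_1$, so the root of the edge lies in $\Phi_K$. Write $w=ux$ with $u\in W_K$ and $x\in{}^KW$. A lower edge of $x$ would have a root $\gamma\notin\Phi_K$, and would give a lower edge of $w$ with root $u\gamma\notin\Phi_K$. So $x=e$. Discarding the positions with letter $s$, we get $w\in C(W_K,\emptyset,s_2\cdots s_n)$. By induction $w$ is sortable for $s_2\cdots s_n$, and so for $c$.
\end{proof}

\subsection*{Finite Coxeter groups}
Let $W$ be finite, and let $w_0$ and $w_0(J)$ be the longest elements of $W$ and $W_J$. Then $\JW=[e,w_0(J)w_0]$. The parabolic aligned elements of M\"uhle and Williams are the elements which are aligned with respect to the sorting chain of $w_0(J)w_0$. The following theorem includes their Conjecture 35.

\begin{theorem}
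For every finite Coxeter group $W$, every $J\subseteq S$, and every Coxeter element $c$, the parabolic aligned elements under weak order form the lattice $C(W,J,c)$. It is a lattice quotient of $\JW$, and it is trim, of length $\ell(w_0)-\ell(w_0(J))$.
\end{theorem}

\begin{proof}
The element $w_0$ is $c$-sortable for every $c$ [Re2, Corollary 4.4], and $w_0(J)w_0$ is the minimal element of $W_Jw_0$. Apply Theorem \ref{thm:aligned}.
\end{proof}

The general theory of [Th] now applies to these lattices. For example, the order complex of each interval is contractible or homotopic to a sphere, so the M\"obius function takes only the values $0$ and $\pm1$. We do not address the enumerative conjecture [MW, Conjecture 41].

\subsection*{Pre-Cambrian lattices}
We close by explaining how Conjectures 2 and 3 of [Th] fit into Theorem \ref{thm:aligned}. We claim no novelty for this special case, which lies close to [Re2, Theorem 4.1] and [IT, Section 4.3].

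Suppose that $w_0=-1$, and let $h$ be the Coxeter number, so that the sorting word of $w_0$ is $c^{h/2}$. The {\it pre-Cambrian lattice} of [Th] is the quotient of $W$ by the finest congruence making the prefixes of this word left modular. By Theorem \ref{thm:aligned}(iii), that congruence is $\Theta_{w_0}$ for $J=\emptyset$. By Theorem \ref{thm:cambrian}, the least elements of its classes are the $c$-sortable elements. The same is true of the Cambrian congruence [Re3], and a congruence is determined by these elements. So the pre-Cambrian lattice is the Cambrian lattice, which is Conjecture 3.

Conjecture 2 says that $x$ is least in its class exactly when, for each rank two subsystem with positive roots $\beta_1\prec\dots\prec\beta_m$, the inversions of $x$ among them form an initial segment or the set $\{\beta_m\}$. It suffices to consider the subsystems cut out by planes, which are those of the polygons. An element with this property is clearly aligned. Conversely, let $x$ be $c$-sortable, and suppose that $I(x)$ contains $\beta_k$ with $1<k<m$. The edge with root $\beta_k$ in the sorting chain of $x$ is pure by Lemma \ref{lem:sortable}, hence aligned in $[e,w_0]$. So $\beta_1\in I(x)$, and the inversions form an initial segment.

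Finally, the antiautomorphism $x\mapsto xw_0$ complements inversion sets, and takes the prefixes of $c^{h/2}$ to those of $(c^{-1})^{h/2}$. By Theorem \ref{thm:aligned}(iii) it exchanges the congruences for $c$ and $c^{-1}$. So the greatest elements of the classes are those whose inversions in each rank two subsystem form an initial segment or the set $\{\beta_2,\dots,\beta_m\}$. This is the remaining assertion of Conjecture 2.

\end{document}
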